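\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CE}{\check{E}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}

\title[Totaro's spectral sequence in positive characteristic]{Totaro's spectral sequence in positive characteristic and the Bendersky--Gitler conjecture}
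\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Totaro, the rational Cohen--Taylor spectral sequence for ordered configuration spaces of a smooth complex projective variety degenerates after its first differential. We prove that this fails in every positive characteristic, for every curve of positive genus, for every abelian variety, and for some simply connected rational varieties. Since the cochain algebra of a torus is formal over the integers, the conjecture of Bendersky and Gitler that the higher differentials are given by Massey products is also false in every positive characteristic.

For the proof, we pass from configuration spaces to fat diagonals, where loops give explicit relative cycles. Two commuting loops force a relation of the form $s^p=s$ among these cycles as soon as there are $2p$ points. We carry the resulting differential from genus one to higher genus by a construction in free Lie algebras.
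\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The ordered configuration space $\Conf_n(X)$ of a manifold $X$ is the complement of the fat diagonal $\Delta\subset X^n$. For an oriented $X$ of dimension $d$, Cohen and Taylor \cite{CT} constructed a spectral sequence converging to its cohomology, and Totaro \cite{totaro} identified it with the Leray spectral sequence of the inclusion $\Conf_n(X)\to X^n$. If $X$ is closed, the $E_2$-page and the first differential $d_d$ are explicit in terms of the ring $H^*(X)$. We say that the sequence {\em degenerates} if all later differentials are zero. Totaro proved that it degenerates in characteristic zero when $X$ is a smooth complex projective variety (see also K\v{r}\'{\i}\v{z} \cite{kriz}). This theorem underlies many computations on configuration spaces; see \cite{kallel} for a survey and \cite{looijenga} for curves.

The proof uses weights and does not apply in positive characteristic. To our knowledge, it was not known whether the conclusion holds there even for curves. We give a negative answer.

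\begin{thm}[Proposition \ref{Ptransfer} and Theorem \ref{Tgenus}]\label{Tmain}
Let $p$ be a prime. With coefficients in $\FF_p$, the Leray spectral sequence of $\Conf_n(X)\to X^n$ does not degenerate in any of the following cases.
\begin{enumerate}
\item $X$ is a smooth projective curve of genus $g\geq 1$, and $n\geq 2^gp+1$.
\item $X$ is an abelian variety of positive dimension, and $n\geq 2p+1$.
\item $X$ is the blow-up of $\CP^N$ along an elliptic curve, and $2p+1\leq n\leq N-3$.
\end{enumerate}
\end{thm}

By part 1, the K\v{r}\'{\i}\v{z}--Totaro model gives too large a value for the total mod $p$ Betti number of a pure surface braid group with many strands. The variety in part 3 is simply connected and has torsion-free cohomology. All three parts come from one relation. Let $T^\circ$ be the once-punctured torus and $\hat\alpha,\hat\beta\in H^1(T^\circ)$ the Poincar\'e duals of the two coordinate circles. A subscript $i$ denotes the pullback along the $i$-th projection.

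\begin{thm}[see subsection \ref{SSrelation}]\label{Trelation}
For $n\geq 2p$, we have
\[
\hat\alpha_1\cdots\hat\alpha_p\,\hat\beta_{p+1}\cdots\hat\beta_n=\hat\alpha_1\,\hat\beta_2\cdots\hat\beta_n\quad\text{in } H^n(\Conf_n(T^\circ);\FF_p).
\]
The difference of the two sides is not in the ideal of $H^*((T^\circ)^n;\FF_p)$ generated by the diagonal classes. For $n\geq 3p-2$, the image of $H^n((T^\circ)^n;\FF_p)$ in $H^n(\Conf_n(T^\circ);\FF_p)$ has dimension $p+1$.
\end{thm}

In characteristic zero the corresponding dimension is $n+1$.

Bendersky and Gitler \cite{BG} studied a dual spectral sequence $\CE_r$, which comes from the covering of $\Delta$ by diagonals. They conjectured that its higher differentials are given by Massey products (see the account in \cite{BS}). This has been established when the cochains have a commutative model, as they do in characteristic zero \cite{FT,BS}; see also \cite{petersen}. The conjecture would force $\CE_2=\CE_\infty$ whenever the cochain algebra is formal.

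\begin{cor}\label{CBG}
Let $T$ be the $2$-torus. The differential graded algebra $C^*(T;\ZZ)$ is formal, and so is $C^*(T;\FF_p)$. Nevertheless, for every prime $p$ and $n\geq 2p+1$, the Bendersky--Gitler spectral sequence for $n$ points in $T$ has a non-zero differential $d_r$ with $r\geq p$, both over $\FF_p$ and over $\ZZ$. In particular, there is no page at which the integral sequences degenerate for all $n$.
\end{cor}

Among related results, Ekedahl \cite{ekedahl} showed that smooth projective varieties can have non-trivial Massey products mod $p$, and Cirici and Horel \cite{CH} showed that weights still give formality in a range of degrees. Corollary \ref{CBG} shows that Massey products are not the only obstruction to degeneration.

Our computation takes place on the side of the fat diagonal. A loop in $X$ and an ordering of some of the points give a simplex whose boundary consists of configurations in which two points collide or a point reaches the basepoint. Such cycles were used by Moriyama \cite{moriyama}, and they are related to Beilinson's description of the group ring of $\pi_1$ (see \cite{DG}). They satisfy the same identities as Chen's iterated integrals \cite{chen}. Two commuting loops therefore give two commuting non-commutative series $A$ and $B$. By an induction patterned on the centralizer theorems for free algebras (see \cite{bergman}), $A$ behaves like a power $B^s$. The binomial coefficient $\binom{s}{p}$ must then exist, and this forces $s^p=s$. In higher genus no such pair of loops is available. There we add points running along the other handles, and show that all relevant cocycles on the $E_2$-page of one handle extend to the closed surface.

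The paper is organized as follows. In section \ref{Sspec} we recall the two spectral sequences. In section \ref{Scycles} we prove Theorem \ref{Trelation}. Section \ref{Storus} contains the proofs of Corollary \ref{CBG} and of Theorem \ref{Tmain} except for curves of genus at least two, which are treated in section \ref{Sgenus}.

\subsection{Notation and Terminology}
\begin{enumerate}
\item We fix a prime $p$. Coefficients are in $\FF_p$ unless otherwise stated.
\item Points are labeled by a finite totally ordered set $V$, whose elements we call {\em letters}. We set $\Delta_{uv}=\{x\in X^V\mid x_u=x_v\}$ for $u\neq v$, $\Delta=\bigcup\Delta_{uv}$, and $\Conf_V(X)=X^V-\Delta$. Products of cohomology classes indexed by $V$ are taken in the order of $V$.
\item A {\em word} is a possibly empty sequence of distinct letters. Its {\em support} is the set of its letters.
\item $T=S^1\times S^1$, with basepoint $0$ and coordinate loops $\alpha,\beta$. We set $T^\circ=T-\{0\}$. The basis of $H^1(T;\ZZ)$ dual to the basis $\alpha,\beta$ of $H_1(T;\ZZ)$ is denoted by $a,b$.
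\end{enumerate}

\section{Spectral sequences}\label{Sspec}
\begin{defi}
\begin{enumerate}
\item For a connected oriented manifold $X$ of finite type and of dimension $d\geq 2$, let $E_r(X,V)$ be the Leray spectral sequence of $\Conf_V(X)\to X^V$.
\item For a finite complex $X$ and a simple graph $\Gamma$ with vertex set $V$, let $\Delta_\Gamma\subset X^V$ be the intersection of the $\Delta_{uv}$ over the edges of $\Gamma$. The {\em Bendersky--Gitler spectral sequence} is the Mayer--Vietoris spectral sequence
\[
\CE_1^{k,q}=\bigoplus_{\Gamma\text{ with $k$ edges}}H^q(\Delta_\Gamma)\ \Longrightarrow\ H^{k+q}(X^V,\Delta).
\]
It is defined over any ring and is natural for all continuous maps of $X$.
\end{enumerate}
\end{defi}

We use the following description, which holds over any field.

\begin{thm}[{\cite{CT}, \cite[Theorems 1 and 2]{totaro}}]\label{TE2}
The algebra $E_2(X,V)=E_d(X,V)$ is generated by $E_2^{*,0}=H^*(X^V)$ and classes $G_{uv}$ of bidegree $(0,d-1)$. The differential $d_d$ sends $G_{uv}$ to the Poincar\'e dual of $\Delta_{uv}$. Additively,
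\[
E_2(X,V)=\bigoplus_{\pi}\bigotimes_{S\in\pi}H^*(X)\otimes H^{(d-1)(|S|-1)}(\Conf_S(\RR^d)),
\]
where $\pi$ runs through the partitions of $V$. The summand of $\pi$ is generated over $H^*(X^V)$ by the monomials in the $G_{uv}$ whose graph is a forest with set of components $\pi$.
\end{thm}

In particular, if the sequence degenerates, the kernel of $H^*(X^V)\to H^*(\Conf_V(X))$ is the ideal generated by the diagonal classes.

\begin{lem}\label{Ledge}
Let $X$ be closed and oriented. Suppose that $z\in H^*(X^V)$ vanishes on every $\Delta_{uv}$ but not on $\Delta$. Then $E_r(X,V)$ does not degenerate, and $z\in\CE_2^{0,*}$ supports a non-zero differential.
\end{lem}
\begin{proof}
Choose $c\in H_*(X^V)$ which comes from $H_*(\Delta)$ and satisfies $z(c)\neq0$. The Poincar\'e dual of $c$ vanishes on $\Conf_V(X)$. If it belonged to the ideal of the diagonal classes, the projection formula would express $c$ as a sum of classes coming from the $\Delta_{uv}$, and we would have $z(c)=0$. This proves the first claim. The second holds because $\CE_2^{0,*}$ consists of the classes vanishing on every $\Delta_{uv}$, and $\CE_\infty^{0,*}$ of those vanishing on $\Delta$.
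\end{proof}

\section{Cycles relative to the fat diagonal}\label{Scycles}
\subsection{Cycles associated to loops}
\begin{defi}\label{DR}
\begin{enumerate}
\item For $S\subset V$, let $F_S\subset T^S$ be the set of tuples with two equal components or with a component equal to $0$. Set
\[
R_S=H_{|S|}(T^S,F_S),\qquad R=\bigoplus_{S\subset V}R_S .
\]
For disjoint $S$ and $S'$, we define the product $R_S\otimes R_{S'}\to R_{S\cup S'}$ as the cross product multiplied by the sign of the shuffle which sorts $(S,S')$. For other $S,S'$ the product is zero. With this sign, $R$ is a commutative algebra in the ungraded sense.
\item For a word $w=v_1\cdots v_m$ with support $S$, set
\[
\sigma_w=\{t\in[0,1]^S\mid t_{v_1}\leq\cdots\leq t_{v_m}\},
\]
with the orientation of $\RR^S$ given by the order of $S$. For a based loop $\gamma$ in $T$, the map $\gamma^S:\sigma_w\to T^S$ sends the boundary into $F_S$. We denote its class by $\gamma_w\in R_S$. It depends only on the class of $\gamma$ in $\pi_1(T)$.
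\item We consider series $P=\sum_wP_w\,w$, where $P_w\in R_S$ for $w$ with support $S$. They are multiplied by the rule $(PQ)_w=\sum_{w=w'w''}P_{w'}Q_{w''}$. We set $I(\gamma)=\sum_w\gamma_w\,w$.
\end{enumerate}
\end{defi}

For a word $w$ and a letter $v$ not in $w$, let $v*w$ denote the set of words obtained by inserting $v$ into $w$.

\begin{lem}\label{Lchen}
We have $I(\gamma\delta)=I(\gamma)I(\delta)$ and $\gamma_v\gamma_w=\sum_{w'\in v*w}\gamma_{w'}$.
\end{lem}
\begin{proof}
For the first identity, cut $\sigma_w$ by the hyperplanes $t_u=1/2$. After rescaling, the pieces are the products $\sigma_{w'}\times\sigma_{w''}$ with $w=w'w''$. For the second, cut $[0,1]\times\sigma_w$ by the hyperplanes $t_v=t_u$. The pieces are the $\sigma_{w'}$ with $w'\in v*w$. In both cases the new faces are sent into the subspace $F_S$ of the relevant support $S$. All pieces carry the orientation of $\RR^S$, so no sign appears with our definition of the product.
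\end{proof}

Put $A=I(\alpha)$, $B=I(\beta)$ and $Y=B-1$. Since $\pi_1(T)$ is abelian, $AY=YA$. The coefficient of the word $uv$ in this equation gives
\begin{equation}\label{Eminor}
\alpha_u\beta_v=\beta_u\alpha_v .
\end{equation}
The coefficient $(Y^j)_w$ is zero if $w$ has length less than $j$, and is $\prod_{v\in w}\beta_v$ if $w$ has length $j$.

Lemma \ref{Lchen} for the loop $\beta^i$ gives $\sum_{w'\in v*w}(B^i)_{w'}=i\beta_v(B^i)_w$. So for any polynomial $\varphi$ we have $\sum_{w'\in v*w}\varphi(B)_{w'}=\beta_v(B\varphi'(B))_w$. In particular,
\begin{equation}\label{Eshuffle}
\sum_{w'\in v*w}(Y^j)_{w'}=j\,\beta_v\,(Y^j+Y^{j-1})_w ,
\end{equation}
where the right hand side is zero for $j=0$.

\subsection{The relation in characteristic $p$}\label{SSrelation}
By (\ref{Eminor}), the ``ratio'' $s=\alpha_v/\beta_v$ does not depend on $v$. The following notation makes this precise.

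\begin{defi}
Let $S\subset U\subset V$ and $x\in R_S$. For $j\leq|U-S|$, choose $J\subset U-S$ with $|J|=j$ and set
\[
\langle s^j;x\rangle_U=x\prod_{v\in J}\alpha_v\prod_{v\in U-S-J}\beta_v\ \in R_U .
\]
This is independent of $J$ by (\ref{Eminor}). By linearity, we define $\langle q;x\rangle_U$ for $q\in\FF_p[s]$ of degree at most $|U-S|$.
\end{defi}

Whenever the left hand side is defined, we have
\begin{equation}\label{Erules}
\begin{gathered}
\langle q;\beta_vx\rangle_U=\langle q;x\rangle_U,\qquad
\langle q;\alpha_vx\rangle_U=\langle sq;x\rangle_U,\\
\langle q;yx\rangle_U=y\,\langle q;x\rangle_{U-S'}\qquad(y\in R_{S'}).
\end{gathered}
\end{equation}
For $0\leq j<p$, put $c_j=\binom{s}{j}\in\FF_p[s]$.

\begin{prop}\label{Pbinomial}
\begin{enumerate}
\item Let $0\leq m<p$ and $|U|\geq2m$. For any word $w$ of length $m$ in $U$, we have
\[
\langle1;A_w\rangle_U=\sum_{j=0}^m\langle c_j;(Y^j)_w\rangle_U .
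\]
\item If $|U|\geq2p$, we have $\langle s^p-s;1\rangle_U=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Part 1 is trivial for $m=0$. Let $1\leq m\leq p$ and $|U|\geq2m$, and assume part 1 for all smaller lengths. For a word $w$ of length $m$ in $U$, put
\[
Z(w)=\langle1;A_w\rangle_U-\sum_{j<m}\langle c_j;(Y^j)_w\rangle_U .
\]

We first show that $Z(w)$ does not depend on $w$. Let $x=v_0\cdots v_m$ be a word in $U$. Since $m-1\leq|U|-(m+1)$, the following expression is defined, and it is zero:
\[
\langle1;(AY-YA)_x\rangle_U-\sum_{j<m}\langle c_j;(Y^jY-YY^j)_x\rangle_U .
\]
Expand the products. Each term corresponds to a splitting of $x$ into a non-empty word $x''$, which goes to the single factor $Y$, and a word $x'$ of some length $k\leq m$, which goes to $A$ or $Y^j$. Let $U'$ be the complement of the support of $x''$ in $U$. By (\ref{Erules}), the terms of one splitting add up to
\[
\pm\,Y_{x''}\Bigl(\langle1;A_{x'}\rangle_{U'}-\sum_{j<m}\langle c_j;(Y^j)_{x'}\rangle_{U'}\Bigr).
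\]
If $k<m$, we have $|U'|\geq m-1+k\geq2k$, so this is zero by the inductive hypothesis. The two splittings with $k=m$ give
\[
Z(v_0\cdots v_{m-1})=Z(v_1\cdots v_m).
\]
Sliding along the word $ww'$, we obtain $Z(w)=Z(w')$ whenever $w$ and $w'$ have disjoint supports. As $|U|\geq2m$, it follows that $Z(w)$ depends only on the support of $w$. The displayed equation allows us to replace any one letter of the support with any letter outside it. So $Z(w)$ is a constant $Z$.

Next, take a word $w$ of length $m-1$ and a letter $v\in U$ not in $w$. We add up $Z(w')$ over the $m$ words $w'\in v*w$. By Lemma \ref{Lchen} and (\ref{Eshuffle}),
\[
mZ=\alpha_v\langle1;A_w\rangle_{U-\{v\}}-\sum_{j<m}\langle jc_j;(Y^j+Y^{j-1})_w\rangle_U .
\]
We apply the inductive hypothesis to the first term and obtain
\[
mZ=\sum_{j\leq m-1}\langle(s-j)c_j;(Y^j)_w\rangle_U-\sum_{j\leq m-2}\langle(j+1)c_{j+1};(Y^j)_w\rangle_U .
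\]
Since $(s-j)c_j=(j+1)c_{j+1}$ for $j\leq p-2$, only the term with $j=m-1$ remains. Thus
\[
mZ=\langle(s-m+1)c_{m-1};1\rangle_U .
\]
If $m<p$, this gives $Z=\langle c_m;1\rangle_U$, which equals $\langle c_m;(Y^m)_{w'}\rangle_U$ for any word $w'$ of length $m$. This proves part 1 for $m$. If $m=p$, the left hand side is zero and $(s-p+1)c_{p-1}=(s^p-s)/(p-1)!$, so we obtain part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trelation}]
Let $|V|=n\geq2p$. The complement of $F_V$ in $T^V$ is $\Conf_V(T^\circ)$. The Poincar\'e--Lefschetz isomorphism $R_V\cong H^n(\Conf_V(T^\circ))$ sends a product of classes $\alpha_v,\beta_v$ to the corresponding product of classes $\hat\alpha_v,\hat\beta_v$, with a sign depending only on $n$. So the relation is Proposition \ref{Pbinomial} (2).

The space $H^n((T^\circ)^V)$ has as a basis the ordered monomials with one factor $\hat\alpha_v$ or $\hat\beta_v$ for each $v$. The diagonal classes are $\pm(\hat\alpha_u\hat\beta_v-\hat\beta_u\hat\alpha_v)$. So in degree $n$, their ideal is spanned by differences of two ordered monomials with the same number of factors $\hat\alpha_v$. Since $p\neq1$, our relation is not in this ideal.

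For the last claim, put $e_i=\langle s^i;1\rangle_V$ for $0\leq i\leq n$. These elements span the image in question. Multiplying the relation on $2p$ letters by monomials in the other letters, we obtain $e_i=e_{i+p-1}$ for $1\leq i\leq n-2p+1$. Exchanging $\alpha$ and $\beta$, we obtain the same equation for $p\leq i\leq n-p$. If $n\geq3p-2$, these ranges cover $1\leq i\leq n-p$, so $e_0,\dots,e_{p-1},e_n$ span the image.

On the other hand, $n$ parallel copies of a non-separating simple closed curve in $T^\circ$ define a torus in $\Conf_V(T^\circ)$. Up to a common sign, it pairs with $e_i$ to $k^il^{n-i}$, where $k,l$ are the values of $\hat\alpha,\hat\beta$ on the curve. The point $[k:l]$ can be any of the $p+1$ points of the projective line over $\FF_p$. As $n\geq p$, the resulting $p+1$ functionals are linearly independent.
\end{proof}

\section{Non-triviality of differentials for tori and blow-ups}\label{Storus}
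\begin{defi}
Let $\xi,\eta\in H^q(X)$ with $q$ odd and $\xi^2=\eta^2=0$. We define $z_V(\xi,\eta)\in H^*(X^V)$ as the coefficient of $s^p$ in $\prod_{v\in V}(s\xi_v+\eta_v)$.
\end{defi}

Since $(s\xi+\eta)^2=0$, this class vanishes on every $\Delta_{uv}$.

\begin{lem}\label{Lclosed}
If $|V|\geq2p+1$, the class $z_V(a,b)$ does not vanish on $\Delta\subset T^V$.
\end{lem}
\begin{proof}
Let $o$ be the first letter and $U=V-\{o\}$. Consider in $H_{|U|}(T^U)$ a cross product of copies of $[\alpha]$ and $[\beta]$ with exactly $p$ factors $[\alpha]$, and another one with exactly one factor $[\alpha]$. Let $c$ be their difference. By Proposition \ref{Pbinomial} (2), $c$ comes from $H_*(F_U)$. The value of $z_U(a,b)$ on $c$ is $\pm1$.

Using the group structure of $T$, we define $\Theta:S^1\times T^U\to T^V$ by
\[
\Theta(t,x)_o=\beta(t),\qquad\Theta(t,x)_v=x_v+\beta(t)\quad(v\in U).
\]
It sends $S^1\times F_U$ into $\Delta$, so $\Theta_*([S^1]\times c)$ comes from $H_*(\Delta)$. Let $\theta$ be the generator of $H^1(S^1)$. Then $\Theta^*$ sends $a_o,b_o,a_v,b_v$ to $0,\theta,a_v,b_v+\theta$, respectively. As $\theta^2=0$, we have $\Theta^*z_V(a,b)=\theta\times z_U(a,b)$. So $z_V(a,b)$ takes the value $\pm1$ on $\Theta_*([S^1]\times c)$.
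\end{proof}

\begin{prop}\label{Ptransfer}
Let $X$ be a closed oriented manifold and $|V|=n\geq2p+1$. Let $\xi,\eta\in H^q(X)$ with $q$ odd and $\xi^2=\eta^2=0$. Suppose there are a finite complex $K$, a map $f:T\times K\to X$, and a class $\kappa\in H^{q-1}(K)$ such that
\[
f^*\xi=a\times\kappa,\qquad f^*\eta=b\times\kappa,\qquad\kappa^n\neq0 .
\]
Then $E_r(X,V)$ does not degenerate. In particular, parts 2 and 3 of Theorem \ref{Tmain} hold, and so does part 1 for $g=1$.
\end{prop}
\begin{proof}
The map $T^V\times K\to X^V$, $(x,y)\mapsto(f(x_v,y))_v$, sends $\Delta\times K$ into $\Delta$ and pulls $z_V(\xi,\eta)$ back to $z_V(a,b)\times\kappa^n$. This class is non-zero on $\Delta\times K$ by Lemma \ref{Lclosed} and the K\"unneth formula. So Lemma \ref{Ledge} applies to $z_V(\xi,\eta)$.

An abelian variety is topologically a product of $T$ with a torus. We take $K$ to be a point, $f$ the inclusion of the factor $T$, and $\xi,\eta$ the pullbacks of $a,b$ by the projection.

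Let $X$ be the blow-up of $\CP^N$ along an elliptic curve, which we identify with $T$. Let $\nu$ be its normal bundle, $j:\mathbb{P}(\nu)\to X$ the exceptional divisor, and $\pi:\mathbb{P}(\nu)\to T$ the projection. Put $\xi=j_*\pi^*a$ and $\eta=j_*\pi^*b$ in $H^3(X)$. We have $j^*\xi=\pi^*a\cdot e$, where $e$ is the first Chern class of the tautological line bundle. Hence $\xi^2=j_*(\pi^*(a^2)\,e)=0$, and similar formulas hold for $\eta$. The bundle $\nu$ has rank $N-1$ over a surface, so it has a topologically trivial subbundle of rank $N-2$. This gives a map $f:T\times\CP^{N-3}\to\mathbb{P}(\nu)\subset X$. The hypotheses are satisfied with a generator $\kappa$ of $H^2(\CP^{N-3})$, provided $n\leq N-3$.
\end{proof}

\begin{rem}
For odd $p$, the proposition applies, with $K$ a point, to every closed oriented manifold whose fundamental group contains two commuting elements that are linearly independent in $H_1(X;\FF_p)$.
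\end{rem}

\begin{proof}[Proof of Corollary \ref{CBG}]
Over any commutative ring, the normalized cochain algebra of the simplicial circle with one non-degenerate edge has zero differential. The dual of the Eilenberg--Zilber shuffle map is a quasi-isomorphism of algebras $C^*(S^1\times S^1)\to C^*(S^1)\otimes C^*(S^1)$. So $C^*(T)$ is formal.

The class $z=z_V(a,b)$ is integral and vanishes integrally on each $\Delta_{uv}$. By Lemma \ref{Lclosed}, its restriction to $\Delta$ is non-zero over $\FF_p$, and hence over $\ZZ_{(p)}$. So over either ring, $z$ supports a non-zero $d_r$ with $r\geq2$.

Let $k$ be a primitive root mod $p$. Multiplication by $k$ on $T$ acts on $\CE_r^{*,q}$ by $k^q$, since each $\Delta_\Gamma$ is a subtorus. As $d_r$ lowers $q$ by $r-1$, naturality gives $(k^{r-1}-1)d_r=0$. For $1<r<p$ the coefficient is a unit in both rings, so $r\geq p$. The integral claim follows since localization is exact.
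\end{proof}

\section{Curves of higher genus}\label{Sgenus}
Let $\Sigma_g$ be the closed oriented surface of genus $g$ and $\Sigma_g^\circ$ the complement of a point. Fix a standard symplectic basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $H_1(\Sigma_g)$. In this section, the subscripts of $\alpha$ and $\beta$ number the handles.

\subsection{Cocycles in terms of Lie algebras}
\begin{defi}
\begin{enumerate}
\item Let $\LL(V)$ be the quotient of the free Lie algebra on $V$ by the monomials with a repeated letter. So $\LL(V)=\bigoplus_{\emptyset\neq S\subset V}\Lie(S)$, where $\Lie(S)$ is the multilinear part on $S$.
\item For $S\subset V$, let $C^0_g(S)$ and $C^1_g(S)$ be the parts of
\[
\Sym(\LL(V)\otimes H_1(\Sigma_g))\quad\text{and}\quad\LL(V)\otimes\Sym(\LL(V)\otimes H_1(\Sigma_g)),
\]
respectively, in which each letter of $S$ occurs exactly once and no other letter occurs. The adjoint action on all factors makes $\bigoplus_SC^i_g(S)$ a module over $\LL(V)$. We write this action as $h\cdot m$.
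\item We define $\partial:C^0_g(S)\to C^1_g(S)$ on a monomial as the sum, over all pairs of its factors of the form $\ell\otimes\alpha_i$, $\ell'\otimes\beta_i$, of $[\ell,\ell']\otimes(\text{the remaining factors})$.
\item We define $\tau:C^1_g(S)\to C^1_g(S)$ on a monomial $m$ by
\[
\tau(m)=\sum_\ell\ell\cdot(m/\ell),
\]
where $\ell\otimes\beta_g$ runs through the factors of $m$ labeled by $\beta_g$, and $m/\ell$ is $m$ with this factor removed.
\item A {\em syzygy} of genus $g$ on $V$ is a linear form $\Phi$ on $C^1_g(V)$ with $\Phi\partial=0$. It is {\em invariant} if $\Phi(h\cdot m)=0$ for all non-empty $S$, $h\in\Lie(S)$ and $m\in C^1_g(V-S)$.
\end{enumerate}
\end{defi}

The maps $\partial$ and $\tau$ commute with the action of $\LL(V)$, since they are composed of the coproduct of the symmetric algebra, the bracket, and the action itself.

\begin{lem}\label{LLie}
The $d_2$-cocycles of total degree $|V|-1$ in $E_2(\Sigma_g^\circ,V)$ are the syzygies of genus $g$ on $V$. An invariant syzygy extends by zero to a $d_2$-cocycle in $E_2(\Sigma_g,V)$.
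\end{lem}
\begin{proof}
We recall the description of the dual of $(E_2,d_2)$ as a Chevalley--Eilenberg complex (see \cite{getzler,petersen}). Let $X$ be either surface. By \cite{cohen}, $H_{|S|-1}(\Conf_S(\RR^2))$ is the multilinear part of a free Lie algebra with a bracket of degree one. By Theorem \ref{TE2}, $d_2$ deletes an edge of a forest and inserts a diagonal class. Deletion of an edge is dual to the bracket, and insertion of the diagonal class is dual to the intersection product on $H_*(X)$.

We now give each letter degree $-1$, that is, we tensor the part with set of letters $S$ by the sign representation of $S$ placed in degree $-|S|$. This is compatible with products over disjoint sets and with their Koszul signs. The dual of $E_2(X,V)$ becomes the multilinear part of the Chevalley--Eilenberg chain complex of $\LL(V)\otimes H_*(X)$. It is spanned by graded commutative products of factors $\ell\otimes x$, where such a factor has degree $\deg x-1$. The differential replaces two factors by their bracket.

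So the original total degree of a monomial is $|V|+k-l$, where $k$ factors are labeled by the fundamental class and $l$ factors by the class of a point. The parts with $(k,l)=(0,0)$ and $(0,1)$ are $C^0_g(V)$ and $C^1_g(V)$, and the differential between them is $\pm\partial$. For $\Sigma_g^\circ$ we always have $k=0$, which proves the first claim.

For $\Sigma_g$, we must also consider the boundaries of monomials with $k=l\geq1$. The component in $C^1_g(V)$ of the boundary of $(h\otimes[\Sigma_g])\,m$, with $m\in C^1_g(V-S)$, is $\pm h\cdot m$. For $k\geq2$ that component is zero. This proves the second claim.
\end{proof}

We also need to write syzygies as polynomials. Choose a basis of each $\Lie(S)$, using the letter itself when $|S|=1$. Let $\ell$ run through the resulting basis of $\LL(V)$. Take variables $x_{i,\ell},y_{i,\ell}$ for $1\leq i\leq g$, and call the support of $\ell$ their {\em weight}. Let $\OO_g(V)$ be the polynomial ring on these variables modulo the products of two variables whose weights intersect. It is graded by the subsets of $V$. Set
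\[
\xx_i=\sum_\ell x_{i,\ell}\otimes\ell,\qquad\yy_i=\sum_\ell y_{i,\ell}\otimes\ell,\qquad\mu=\sum_{i=1}^g[\xx_i,\yy_i]\quad\in\OO_g(V)\otimes\LL(V).
\]
The monomials of weight $S$ form a basis dual to the monomial basis of $C^0_g(S)$. So a linear form on $C^1_g(V)$ is the same as a linear map $\Phi:\LL(V)\to\OO_g(V)$ which sends $\Lie(S)$ to weight $V-S$. We extend it $\OO_g(V)$-linearly.

Let $D$ be the derivation of $\OO_g(V)$ determined by $(D\otimes1)\zz=[\yy_g,\zz]$ for $\zz=\xx_i,\yy_i$. Removing a factor from a monomial is dual to multiplying by the corresponding variable. Hence
\begin{equation}\label{Edual}
\Phi\partial=\Phi(\mu),\qquad(\Phi\tau)(h)=D\Phi(h)+\Phi([\yy_g,h])\quad(h\in\LL(V)).
\end{equation}

\subsection{Adding a handle}
Let $\bar V=\{\bar v\mid v\in V\}$ be a copy of $V$, let $W$ be any further finite set, and put $V'=V\sqcup\bar V\sqcup W$. For $S\subset V$, put $\hat S=S\sqcup\bar S$. We write $\OO'=\OO_{g+1}(V')$, and use primes for the elements $\xx_i',\yy_i',\mu'$ of $\OO'\otimes\LL(V')$. We abbreviate $y_{g+1,\ell}$ as $y_\ell$.

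\begin{lem}\label{Lrho}
There is an $\OO'$-linear Lie algebra homomorphism $\rho:\OO'\otimes\LL(V')\to\OO'\otimes\LL(V)$ with the following properties.
\begin{enumerate}
\item For $h\in\Lie(U)$, $\rho(h)$ is a sum of terms $c\otimes\ell$, where $\ell\in\Lie(S)$, $U\subset\hat S$, and $c$ is a polynomial of weight $\hat S-U$ in the variables $y_{\ell'}$ only.
\item $\rho(\yy'_{g+1})=0$.
\item For $v\in V$, we have $\rho(v)\equiv y_{\bar v}\otimes v$ modulo the ideal $\mathfrak n$ generated by the $y_\ell$ with $\ell$ of length at least two.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\rho(w)=0$ for $w\in W$. Any choice of the other $\rho(u)$ which satisfies (1) for letters extends to a homomorphism satisfying (1). Indeed, every term of $\rho(v)$ and of $\rho(\bar v)$ contains the letter $v$, so monomials with a repeated letter are sent to zero. The weights add up correctly under the bracket.

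Let $\mathfrak m$ be the ideal generated by the $y_u$ for $u\in V\sqcup\bar V$. We construct $\rho(u)=\sum_{k\geq1}\rho_k(u)$, where $\rho_k(u)$ has Lie length $k$, and has coefficients in $\mathfrak{mn}$ if $k\geq2$. Start with
\[
\rho_1(v)=y_{\bar v}\otimes v,\qquad\rho_1(\bar v)=-y_v\otimes v .
\]
Then $\rho(\yy'_{g+1})$ vanishes in length one.

Suppose that $k\geq2$ and $\rho_1,\dots,\rho_{k-1}$ are chosen. The part of length $k$ of $\rho(\yy'_{g+1})$ is
\[
\sum_{u}y_u\,\rho_k(u)+\varepsilon_k,
\]
where $\varepsilon_k$ is the part of length $k$ of $\sum y_\ell\,\rho(\ell)$, the sum being over $\ell$ of length at least two. The element $\varepsilon_k$ depends only on $\rho_1,\dots,\rho_{k-1}$. These have coefficients in $\mathfrak m$, so the coefficients of $\varepsilon_k$ are in the monomial ideal $\mathfrak m^2\mathfrak n$. The coefficient of a basis element of $\Lie(S)$ has weight $\hat S$. From each monomial of each coefficient we split off one factor $y_u$, and obtain an expression $\varepsilon_k=-\sum_uy_u\,\rho_k(u)$. The elements $\rho_k(u)$ so defined satisfy (1) and have coefficients in $\mathfrak{mn}$. The construction stops at $k=|V|$.
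\end{proof}

\begin{prop}\label{Phandle}
For any syzygy $\Phi$ of genus $g$ on $V$, there is a syzygy $\Phi'$ of genus $g+1$ on $V'$ such that $\Phi'\tau=0$ and
\[
\Phi'\Bigl(m\prod_{u\in V'-V}(u\otimes\beta_{g+1})\Bigr)=\Phi(m)\qquad\text{for all }m\in C^1_g(V).
\]
\end{prop}
\begin{proof}
Define an algebra homomorphism $\psi:\OO_g(V)\to\OO'$ by
\[
(\psi\otimes1)\xx_i=\rho(\xx_i'),\qquad(\psi\otimes1)\yy_i=\rho(\yy_i')\qquad(1\leq i\leq g).
\]
By Lemma \ref{Lrho} (1), it sends weight $S$ to weight $\hat S$, so it is well defined. Let $\Phi^\psi:\OO'\otimes\LL(V)\to\OO'$ be given by $c\otimes\ell\mapsto c\,\psi(\Phi(\ell))$, and put
\[
\Phi'=\Bigl(\prod_{w\in W}y_w\Bigr)\,\Phi^\psi\circ\rho .
\]
This sends $\Lie(U)$ to weight $V'-U$. By Lemma \ref{Lrho} (2), we have $\rho(\mu')=(\psi\otimes1)\mu$. So $\Phi'(\mu')$ is a multiple of $\psi(\Phi(\mu))=0$, and $\Phi'$ is a syzygy.

The derivation $D$ of $\OO'$ kills all the $y_\ell$, because $[\yy'_{g+1},\yy'_{g+1}]=0$. So $D\otimes1$ commutes with $\rho$, and
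\[
(D\otimes1)\rho(\zz)=\rho([\yy'_{g+1},\zz])=0\qquad\text{for }\zz=\xx_i',\yy_i' .
\]
It follows that $D\psi=0$ and $D\Phi'(h)=0$ for $h\in\LL(V')$. We also have $\Phi'([\yy'_{g+1},h])=0$ by Lemma \ref{Lrho} (2). So $\Phi'\tau=0$ by (\ref{Edual}).

To check the last equation, we may set to zero all variables except the $x_{i,\ell},y_{i,\ell}$ with $i\leq g$ and $\ell\in\LL(V)$, and the $y_u$ with $u\in V'-V$. Then, by Lemma \ref{Lrho} (3), $\rho$ multiplies $\Lie(S)$ by $\prod_{v\in S}y_{\bar v}$ for $S\subset V$, and $\psi$ multiplies the part of weight $S$ by the same monomial. So $\Phi'(h)$ becomes $\Phi(h)\prod_{u\in V'-V}y_u$ for $h\in\LL(V)$, as required.
\end{proof}

\subsection{Filling the puncture}
\begin{prop}\label{Pclose}
Let $\Phi$ be a syzygy of genus $g$ on $V$ with $\Phi\tau=0$, and let $o$ be a new letter. There is an invariant syzygy $\Psi$ on $V\sqcup\{o\}$ such that $\Psi(m\,(o\otimes\beta_g))=\Phi(m)$ for all $m\in C^1_g(V)$.
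\end{prop}
\begin{proof}
The free associative algebra on $V$ acts on any $\LL(V)$-module. Let $w\mapsto w^\dagger$ be its anti-automorphism with $v^\dagger=-v$. Then $\ell^\dagger=-\ell$ for every Lie element $\ell$. The elements $\ad(w)o$, for the words $w$ with support $S$, form a basis of $\Lie(S\sqcup\{o\})$. We define
\[
\Psi\bigl(m\,(\ad(w)o\otimes\beta_g)\bigr)=\Phi(w^\dagger\cdot m)\qquad(m\in C^1_g(V-S)),
\]
and let $\Psi$ be zero on the monomials in which $o$ is not in a factor labeled by $\beta_g$.

We first show $\Psi\partial=0$. Only the monomials $m\,(\ad(w)o\otimes\beta_g)$ with $m\in C^0_g(V-S)$ need to be considered. The terms of the boundary in which the last factor takes part in the bracket are killed by $\Psi$. The others contribute $\Phi(w^\dagger\cdot\partial m)=\Phi\partial(w^\dagger\cdot m)=0$.

Next we show $\Psi(h\cdot m')=0$. Suppose that $h$ does not contain $o$. We may assume $m'=m\,(\ad(w)o\otimes\beta_g)$, and then
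\[
\Psi(h\cdot m')=\Phi(w^\dagger h\cdot m)+\Phi((hw)^\dagger\cdot m)=0 .
\]
Suppose now that $h=\ad(w)o$. Only the terms in which $h$ acts on a factor $\ell\otimes\beta_g$ of $m'$ contribute. As $[h,\ell]=-\ad(\ell w)o$, we obtain
\[
\Psi(h\cdot m')=-\sum_\ell\Phi\bigl((\ell w)^\dagger\cdot(m'/\ell)\bigr)=\Phi(w^\dagger\cdot\tau m')=\Phi\tau(w^\dagger\cdot m')=0 .\qedhere
\]
\end{proof}

\subsection{Non-triviality of a differential}
\begin{thm}\label{Tgenus}
For $g\geq2$ and $|V'|\geq2^gp+1$, the spectral sequence $E_r(\Sigma_g,V')$ does not degenerate.
\end{thm}
\begin{proof}
Take $V\subset V'$ with $|V|=2p$, and let $\Phi$ be a syzygy of genus one on $V$. We apply Proposition \ref{Phandle} $g-1$ times, with $W$ empty except in the last step, where $|W|=|V'|-2^gp-1$. Then we apply Proposition \ref{Pclose}. This assigns a number $i(u)\in\{2,\dots,g\}$ to each $u\in V'-V$, independently of $\Phi$, and gives an invariant syzygy $\Psi$ of genus $g$ on $V'$ with
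\begin{equation}\label{Eres}
\Psi\Bigl(m\prod_{u\in V'-V}(u\otimes\beta_{i(u)})\Bigr)=\Phi(m)\qquad(m\in C^1_1(V)).
\end{equation}

Embed $T^\circ$ in $\Sigma_g$ as the first handle. Outside it, choose pairwise disjoint circles $\gamma_u$ representing $\beta_{i(u)}$ for $u\in V'-V$, and put $K=\prod_u\gamma_u$. We have a commutative square of inclusions
\[
\begin{array}{ccc}
\Conf_V(T^\circ)\times K&\longrightarrow&\Conf_{V'}(\Sigma_g)\\
\big\downarrow&&\big\downarrow\\
(T^\circ)^V\times K&\longrightarrow&(\Sigma_g)^{V'}.
\end{array}
\]
The Leray spectral sequence of the left vertical map is $E_r(T^\circ,V)\otimes H^*(K)$. So restriction followed by evaluation on the fundamental class of $K$ gives maps
\[
\res:E_r(\Sigma_g,V')\longrightarrow E_r(T^\circ,V)
\]
which commute with the differentials up to sign.

On the $E_2$-page, the restriction keeps $G_{uv}$ for $u,v\in V$ and kills the other $G_{uv}$. So the dual of $\res$ is, up to sign, multiplication by $\prod_u(u\otimes\beta_{i(u)})$. By Lemma \ref{LLie} and (\ref{Eres}), $\res$ is onto the part of $E_3(T^\circ,V)$ of total degree $2p-1$.

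Suppose that $E_r(\Sigma_g,V')$ degenerates. Then all the elements of total degree $2p-1$ in $E_3(T^\circ,V)$ are permanent cycles. So no differential $d_r$ with $r\geq3$ hits $E_r^{2p,0}(T^\circ,V)$. This means that the kernel of $H^{2p}((T^\circ)^V)\to H^{2p}(\Conf_V(T^\circ))$ is contained in the ideal of the diagonal classes, which contradicts Theorem \ref{Trelation}.
\end{proof}

This completes the proof of Theorem \ref{Tmain}.

\begin{rem}
We do not claim that the bounds on $n$ are optimal, and we expect that the factor $2^g$ can be reduced. All our examples have odd cohomology. We do not know whether the sequence degenerates mod $p$ for every projective space.
\end{rem}

\end{document}
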